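# An Unfitted Edge Element Method with Optimal Convergence for Three Dimensional Eddy Current Problems with Moving Interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moving parts are a principal reason for using unfitted meshes in electromagnetics, but the optimal error estimates available for three dimensional $\mathbf H(\operatorname{curl})$ interface problems concern interfaces at rest. In this article, we develop and analyze a method for eddy currents in conductors that move through a fixed tetrahedral mesh. The conductors may have edges, corners, holes and a nonlinear magnetic law, and their motion may be driven by the computed magnetic force. The method uses standard Nédélec and Lagrange elements of any degree $k$, with no interface penalty and no gauge condition. For piecewise $H^s$ fields, $0<s\le k$, we prove that the magnetic field, the force and the trajectory converge with the optimal order $h^s+\tau^r$. Here $r=1,2$ is the order of the time stepping, and the step $\tau\lesssim h$ may be arbitrarily small. The key is a discrete Rellich inequality, which controls the mass form on the moving domain modulo discrete gradients.

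**Key words.** Maxwell equations, eddy currents, moving interfaces, unfitted meshes, Nédélec elements, de Rham complex, Lipschitz domains, electromechanical coupling

## 1. Introduction

Motors, actuators, magnetic brakes and Lorentz force testing devices all contain metal parts that move through a magnetic field. The field jumps across their surfaces and is singular at their edges. It also exerts the forces that move them, so the position of the interface is itself an unknown.

Let conductors occupy $D\subset\Omega\subset\mathbb R^3$ and move with velocity $\mathbf v$, and let the rest $G$ of $\Omega$ be air. We choose units in which the conductivity of the metal and the permeability of the air equal one. The eddy current model with a source current $\mathbf J_s$ reads

$$
\begin{aligned}
&\partial_t\mathbf B+\operatorname{curl}\mathbf E=0,\quad \operatorname{div}\mathbf B=0 &&\text{in }\Omega,\\
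&\operatorname{curl}\mathbf H=\mathbf E+\mathbf v\times\mathbf B+\mathbf J_s,\quad \mathbf H=\mathcal H(\mathbf B)&&\text{in }D,\\
&\operatorname{curl}\mathbf H=\mathbf J_s,\quad \mathbf H=\mathbf B&&\text{in }G,
\end{aligned}\tag{1.1}
$$

with $\mathbf E\times\mathbf n=0$ and $\mathbf B\cdot\mathbf n=0$ on $\partial\Omega$. On the moving interface $\Gamma=\partial D$,

$$
[\mathbf B\cdot\mathbf n]_\Gamma=0,\qquad[\mathbf H\times\mathbf n]_\Gamma=0,\qquad[(\mathbf E+\mathbf v\times\mathbf B)\times\mathbf n]_\Gamma=0.\tag{1.2}
$$

The conductors are placed by finitely many coordinates $q(t)$, such as a rotor angle or the displacement of an armature. These are either prescribed or governed by

$$
\ddot q=f(t,q,\dot q)+F(q,\mathbf H),\tag{1.3}
$$

where $F$ is the generalized magnetic force multiplied by the inverse inertia matrix.

Most analyses of such problems let the mesh follow the motion. Examples are sliding meshes [6] and fitted space-time meshes [16] for two dimensional machines, and meshes attached to the conductor [15]. A two dimensional machine coupled to its mechanics is studied in [5]. Fixed meshes are used for axisymmetric problems in [3] and for a non-magnetic conductor in prescribed motion in [19]. Standard elements cannot resolve a jump of $\mathbf B$ inside an element, which in general limits their order to $h^{1/2}$.

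Unfitted mesh methods are designed to recover the lost order. For scalar equations, they have been analyzed with moving interfaces and boundaries [17, 20]. For $\mathbf H(\operatorname{curl})$ problems, even a stationary interface is delicate, since interface penalties need extra regularity and may otherwise spoil the convergence [9, 21]. Chen, Guo and Zou [10], who name motors and actuators as their first application, avoid penalties by a lowest order Petrov–Galerkin immersed method whose inf-sup condition is tested numerically. Other methods for stationary interfaces are given in [8, 11, 13]. We know of no optimal error estimate for (1.1)–(1.2) in three dimensions on a fixed mesh, even for linear materials in prescribed motion.

Let us explain what the motion adds. Eulerian schemes for scalar equations [20] are stable because the $L^2$ norm over the newly covered region is controlled by the diffusion:

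$$
\|w\|^2_{D(t+\tau)}\le(1+C_\eta\tau)\|w\|^2_{D(t)}+\eta\tau\|\nabla w\|^2 .\tag{1.4}
$$

With $\operatorname{curl}$ in place of $\nabla$, (1.4) is false. A discrete gradient concentrated at the interface is not diffused, and its squared norm can grow by a factor $1+c\tau/h$ in one step. A second difficulty is that an edge singularity travels through the mesh, so $\partial_t\mathbf B$ need not be square integrable even inside the conductor. Integration along characteristics avoids both difficulties, but its error bounds contain negative powers of $\tau$; see [18].

Our main result, Theorem 3.1, is the estimate

$$
\text{error of }(\mathbf B,\mathbf H)\text{ in }L^2(0,T;L^2)\;+\;\text{error of }(q,\dot q)\text{ in }L^\infty(0,T)\;\lesssim\;h^s+\tau^r
$$

for the coupled problem (1.1)–(1.3), for every degree $k$ and every $0<s\le k$. The conductors are arbitrary Lipschitz sets, and the constant does not depend on how they cut the mesh.

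Three ideas are involved.

1. We make the scheme exactly invariant under discrete gauge transformations, and we prove that (1.4) does hold for the norm modulo discrete gradients (Theorem 4.5). This rests on a discrete Rellich inequality on cut meshes.
2. We switch on the stabilization of the mass form gradually as the conductor advances. This removes any lower bound on $\tau$.
3. We use Cartan's formula and commuting projections to show that the singular part of the Eulerian time derivative is a discrete gradient, which the scheme does not see.

Several ingredients are borrowed. The coupling of a vector potential in the metal with a scalar potential in the air is classical [14, 1]. Ghost penalties are due to Burman [7], and their use as extensions in time stepping is due to Lehrenfeld and Olshanskii [20]. The variation of the domain in Lemma 4.3 follows the idea of Savaré [22].

The rest of the article has five sections. Section 2 describes the geometry, the mesh and the weak formulation. Section 3 presents the scheme and the main theorem. We prove stability in Section 4 and the error estimate in Section 5. Section 6 states the limits of the result.

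## 2. Preliminary

We write $(\cdot,\cdot)_O$ and $\|\cdot\|_O$ for the inner product and norm of $L^2(O)$. Constants in $\lesssim$ are independent of $h$, $\tau$, the time level and the position of the interface relative to the mesh. Throughout, $h$ is sufficiently small.

### 2.1. Geometry and Meshes

Let $\Omega$ be a convex polyhedron. Let $\hat D$ be an open Lipschitz set with closure in $\Omega$. It may have several components and any topology. For $q$ in an open subset of $\mathbb R^d$, let $X_q$ be a diffeomorphism of $\overline\Omega$ that is smooth in $(q,x)$ and equals the identity near $\partial\Omega$. Define

$$
D(q)=X_q(\hat D),\qquad G(q)=\Omega\setminus\overline{D(q)},\qquad \mathbf v(q,p)=(\partial_qX_q\,p)\circ X_q^{-1}.
$$

This covers rigid motions without collision as well as deformations. The scheme will use $X_q$ only on $\hat D$. We fix a compact parameter set $\mathcal K$ containing the exact trajectory in its interior, and all constants are uniform for $q\in\mathcal K$.

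Let $d_q$ be the signed distance to $\partial D(q)$, positive in $D(q)$. In a chart where $D(q)$ is the epigraph of an $L$-Lipschitz function, a vertical shift by $t$ raises $d_q$ by at least $t(1+L^2)^{-1/2}$. We combine the vertical directions by a partition of unity and rescale. This gives $t_0>0$ and smooth fields $\boldsymbol\nu_q$, bounded in $C^1(\mathbb R^3)$, such that

$$
t\mapsto d_q(x+t\boldsymbol\nu_q(x))\ \text{ increases at rate at least }2\text{ on }[0,t_0]\quad\text{if }|d_q(x)|\le t_0.\tag{2.1}
$$

Note also that if $\|X_q-X_{q'}\|_{L^\infty}\le\delta$, then the two interfaces lie within distance $\delta$ of each other, and $D(q)$ and $D(q')$ coincide where $|d_q|>\delta$.

Let $\mathcal T_h$ be a fixed, quasi-uniform and shape regular tetrahedral mesh of $\Omega$ with maximal diameter $h$. Define the strip

$$
\Sigma(q,\lambda)=\{x:|d_q(x)|<\lambda h\},
$$

and let $\omega(q,\lambda)$ be the union of the elements that meet it. For piecewise polynomial fields, we use the ghost penalty in the form of [20]:

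$$
g_{q,\lambda}(\mathbf w,\mathbf w')=\sum_{F\cap\Sigma(q,\lambda)\ne\emptyset}(\mathbf w_1-\mathbf w_2,\mathbf w_1'-\mathbf w_2')_{K_1\cup K_2}.
$$

Here $K_1,K_2$ share the face $F$, and $\mathbf w_i$ is the polynomial extension of $\mathbf w|_{K_i}$.

### 2.2. Spaces

Let $S_h$, $\mathbf S^e_h$ and $\mathbf S^f_h$ be the Lagrange, first kind Nédélec and Raviart–Thomas spaces of order $k\ge1$ on $\mathcal T_h$, without boundary conditions. The last two contain all vector polynomials of degree $k-1$. As in [2], we assume that the extended star of each simplex is contractible, which holds for the Cartesian mesh with six tetrahedra per cube. Then there are projections $\pi$, defined on $L^2$, such that

$$
\begin{array}{ccccc}
H^1(\Omega)&\xrightarrow{\ \nabla\ }&\mathbf H(\operatorname{curl};\Omega)&\xrightarrow{\ \operatorname{curl}\ }&\mathbf H(\operatorname{div};\Omega)\\
\downarrow\pi&&\downarrow\pi&&\downarrow\pi\\
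S_h&\xrightarrow{\ \nabla\ }&\mathbf S^e_h&\xrightarrow{\ \operatorname{curl}\ }&\mathbf S^f_h
\end{array}\tag{2.2}
$$

commutes and $\|\pi\mathbf w\|_K\lesssim\|\mathbf w\|_{\omega_K}$, where $\omega_K\supset K$ is a patch of diameter at most $c_\pi h$ [2]. Comparison with local polynomials gives, for both vector spaces and each fixed $\lambda$,

$$
\|\mathbf w-\pi\mathbf w\|_\Omega+g_{q,\lambda}(\pi\mathbf w,\pi\mathbf w)^{1/2}\lesssim h^s\|\mathbf w\|_{H^s(\Omega)},\qquad0\le s\le k.\tag{2.3}
$$

Let $\mathbf H^s(\operatorname{curl};O)$ consist of the $H^s$ fields whose curl is in $H^s$. By [12], each $\mathbf w\in\mathbf H^s(\operatorname{curl};\hat D)$, $s\ge0$, splits linearly and boundedly as $\mathbf w_0+\nabla\varphi$ with $\mathbf w_0,\varphi\in H^{s+1}(\hat D)$. Extending both parts [23] and cutting them off, we obtain a bounded linear extension to $\mathbf H^s(\operatorname{curl};\Omega)$ with compact support in $\Omega$.

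For a diffeomorphism $X$, we write $X^*\mathbf w=(DX)^\top\mathbf w\circ X$ and $X_*=(X^{-1})^*$. In the air we use the space

$$
\mathbf Z(q)=\{\mathbf z\in L^2(G(q)):\operatorname{curl}\mathbf z=0\}.
$$

Modulo gradients, $\mathbf Z(q)$ is spanned by the Biot–Savart fields $\boldsymbol\rho_j(q)$ of finitely many smooth closed currents, one for each independent loop of the conductors; see [1]. We fix these currents with compact support in $\hat D$ and transport them by the Piola map of $X_q$. The discrete space is

$$
\mathbf Z_h(q)=\big(\nabla S_h+\operatorname{span}\{\boldsymbol\rho_j(q)\}\big)\big|_{G(q)}\subset\mathbf Z(q).
$$

For $\mathbf w\in\mathbf H(\operatorname{curl};D(q))$ and $\mathbf z\in\mathbf Z(q)$, define

$$
b_q(\mathbf w,\mathbf z)=-(\operatorname{curl}\tilde{\mathbf w},\mathbf z)_{G(q)},
$$

where $\tilde{\mathbf w}\in\mathbf H_0(\operatorname{curl};\Omega)$ is any extension of $\mathbf w$. The value does not depend on the extension, and it is unchanged when both arguments are transported by the maps $X_q$. Moreover,

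$$
b_q(\nabla\varphi,\mathbf z)=0,\qquad|b_q(\mathbf w,\mathbf z)|\lesssim\|\mathbf w\|_{\mathbf H(\operatorname{curl};D(q))}\|\mathbf z\|_{G(q)}.\tag{2.4}
$$

For $\mathbf z\in\mathbf Z_h(q)$, Green's formula gives the computable expression $b_q(\mathbf w,\mathbf z)=(\operatorname{curl}\mathbf w,\mathbf z)_{D(q)}-(\mathbf w,\operatorname{curl}\mathbf z)_{D(q)}$.

### 2.3. Weak Formulation

Let $\mathbf H_s(t,x)$ be a smooth field with $\operatorname{curl}\mathbf H_s=\mathbf J_s$, and put $\mathbf z=\mathbf H-\mathbf H_s$ in the air. In the conductors, write $\mathbf B=\operatorname{curl}\mathbf A$ and $\mathbf E+\mathbf v\times\mathbf B=-\dot{\mathbf A}$, where

$$
\hat{\mathbf A}=X_{q(t)}^*\mathbf A,\qquad\dot{\mathbf A}=(X_{q(t)})_*\partial_t\hat{\mathbf A}=\partial_t\mathbf A-\mathbf v\times\operatorname{curl}\mathbf A+\nabla(\mathbf v\cdot\mathbf A).\tag{2.5}
$$

Then (1.1)–(1.2) take the following form, with $q=q(t)$:

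$$
\begin{aligned}
(\dot{\mathbf A},\mathbf w)_{D(q)}+(\mathcal H(q,\cdot,\operatorname{curl}\mathbf A)-\mathbf H_s,\operatorname{curl}\mathbf w)_{D(q)}-b_q(\mathbf w,\mathbf z)&=0,\\
(\mathbf z+\mathbf H_s,\mathbf y)_{G(q)}+b_q(\mathbf A,\mathbf y)&=0,
\end{aligned}\tag{2.6}
$$

for all $\mathbf w\in\mathbf H(\operatorname{curl};D(q))$ and $\mathbf y\in\mathbf Z(q)$. All the interface conditions are natural in (2.6), so no interface penalty will be needed. We make two assumptions.

**(A1)** The magnetic law satisfies

$$
\begin{gathered}
(\mathcal H(q,x,\mathbf B)-\mathcal H(q,x,\mathbf B'))\cdot(\mathbf B-\mathbf B')\gtrsim|\mathbf B-\mathbf B'|^2,\\
|\mathcal H(q,x,\mathbf B)-\mathcal H(q',x',\mathbf B')|\lesssim|\mathbf B-\mathbf B'|+(1+|\mathbf B|)(|q-q'|+|x-x'|).
\end{gathered}
$$

The function $f$ is smooth, and $F(q,\mathbf H)=\int_{G(q)}\sum_{i,j}\zeta_{ij}(q,x)H_iH_j\,dx$ with smooth $\mathbb R^d$-valued $\zeta_{ij}$.

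This allows saturating iron and permanent magnets. It also includes the forces and torques $-\int_G(\mathbf H\otimes\mathbf H-\frac12|\mathbf H|^2I):\nabla\boldsymbol\xi\,dx$, where $\boldsymbol\xi$ is a virtual rigid displacement of one body, cut off in the air.

**(A2)** For some $0<s\le k$ and $r\in\{1,2\}$, problem (2.6), (1.3) has a solution with $q\in C^{r+2}[0,T]$ and

$$
\hat{\mathbf A}\in C^{r+1}([0,T];\mathbf H^s(\operatorname{curl};\hat D)),\qquad\hat{\mathbf z}:=X^*_{q(t)}\mathbf z\in C^r([0,T];H^s(\Omega\setminus\overline{\hat D})).
$$

**Remark 2.1.** Time derivatives in (A2) are taken in the frame of the bodies, where the singularities are at rest. Any $s>0$ is allowed, and a small $s$ is all that can be expected with Lipschitz interfaces [4].

From now on, $\hat{\mathbf A}$ also denotes its extension to $\Omega$.

## 3. The Unfitted Method for the Moving Interface Problem

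### 3.1. Schemes

Let $t_n=n\tau$, and let $\partial_\tau$ be the backward difference formula of order $r$:

$$
\partial_\tau w^n=\frac{w^n-w^{n-1}}\tau\quad(r=1),\qquad\partial_\tau w^n=\frac{3w^n-4w^{n-1}+w^{n-2}}{2\tau}\quad(r=2).
$$

Given approximations $y^n=(q^n,p^n)$ of $y=(q,\dot q)$, we write $D_n$, $G_n$, $b_n$ and $\mathcal H_n$ for the objects at $q^n$, and $\mathbf v^n=\mathbf v(q^n,p^n)$.

Fix two strip widths $\lambda_1<\lambda_2$ and let $M=\lceil h/\tau\rceil$. For $n=iM+l$ with $0\le l<M$, put $\theta=l/M$ and define

$$
\begin{aligned}
m_n(\mathbf w,\mathbf w')&=(\mathbf w,\mathbf w')_{D_n}+(1-\theta)\,g_{q^{(i-1)M},\lambda_1}(\mathbf w,\mathbf w')+\theta\,g_{q^{iM},\lambda_1}(\mathbf w,\mathbf w'),\\
c_n(\mathbf w,\mathbf w')&=g_{q^n,\lambda_2}(\operatorname{curl}\mathbf w,\operatorname{curl}\mathbf w'),
\end{aligned}\tag{3.1}
$$

where $q^{-M}:=q^0$. Thus the strip in the mass form is renewed every $M$ steps, and each new strip is blended in linearly.

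For $n\ge r$, we first move the bodies by the Adams–Bashforth formula

$$
y^n=y^{n-1}+\tau\sum_{j=1}^ra_jf^{n-j},\qquad f^n=\big(p^n,\ f(t_n,q^n,p^n)+F^n\big).\tag{3.2}
$$

Here $F^n=F(q^n,\mathbf z^n+\mathbf H_s(t_n))$, with $a_1=1$ for $r=1$ and $(a_1,a_2)=(\frac32,-\frac12)$ for $r=2$. If the motion is prescribed, we set $y^n=y(t_n)$ instead.

We then find $\mathbf A^n\in\mathbf S^e_h$ and $\mathbf z^n\in\mathbf Z_h(q^n)$ such that

$$
\begin{aligned}
m_n(\partial_\tau\mathbf A^n,\mathbf w)-(\mathbf v^n\times\operatorname{curl}\mathbf A^n,\mathbf w)_{D_n}+(\mathcal H_n(\operatorname{curl}\mathbf A^n)-\mathbf H_s(t_n),\operatorname{curl}\mathbf w)_{D_n}&\\
+\,c_n(\mathbf A^n,\mathbf w)-b_n(\mathbf w,\mathbf z^n)&=0,\\
(\mathbf z^n+\mathbf H_s(t_n),\mathbf y)_{G_n}+b_n(\mathbf A^n,\mathbf y)&=0,
\end{aligned}\tag{3.3}
$$

for all $\mathbf w\in\mathbf S^e_h$ and $\mathbf y\in\mathbf Z_h(q^n)$. For $n<r$, we take $y^n=y(t_n)$ and $\mathbf A^n=\pi\mathbf A(t_n)$, and we compute $\mathbf z^n$ from the second equation.

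Only volume integrals occur. The edge unknowns enter only on $D_n\cup\omega(q^n,\lambda_2)$, and the nodal unknowns only on elements that meet the air. The term $\nabla(\mathbf v\cdot\mathbf A)$ of (2.5) has been dropped, since it only changes the gauge. Adding a discrete gradient to a previous value of $\mathbf A$ merely adds a discrete gradient to $\mathbf A^n$.

### 3.2. The Main Result

The exact and computed bodies occupy slightly different places. We therefore compare with the exact fields carried to the computed configuration:

$$
\mathbf A^n_*=(X_{q^n})_*\hat{\mathbf A}(t_n),\qquad\mathbf B^n_*=\operatorname{curl}\mathbf A_*^n,\qquad\mathbf z^n_*=(X_{q^n})_*\hat{\mathbf z}(t_n).
$$

For prescribed motion, these are the exact fields themselves.

**Theorem 3.1.** *Assume (A1) and (A2), and let $\kappa>0$. Fix $\lambda_1$ sufficiently large, and then $\lambda_2$ sufficiently large. There are $h_0$ and $C$ such that, for all $h\le h_0$ and $0<\tau\le\kappa h$, the scheme is solvable for $t_n\le T$. It determines $y^n$, $\operatorname{curl}\mathbf A^n|_{D_n}$ and $\mathbf z^n$ uniquely, and*

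$$
\begin{aligned}
&\max_n|y^n-y(t_n)|+\Big(\tau\sum_n\big(\|\operatorname{curl}\mathbf A^n-\mathbf B^n_*\|_{D_n}^2+\|\mathbf z^n-\mathbf z^n_*\|_{G_n}^2\big)\Big)^{1/2}\\
&\qquad+\tau\sum_n|F^n-F(q(t_n),\mathbf H(t_n))|\le C(h^s+\tau^r).
\end{aligned}\tag{3.4}
$$

*The required widths depend only on $\kappa$, the maximal speed, the Lipschitz character of the bodies and the mesh regularity. Neither $h_0$ nor $C$ depends on the position of the interface relative to the mesh.*

The order $h^s$ is that of best approximation of $H^s$ fields. Since $\tau$ has no lower bound, the full order $k$ is attained for smooth solutions with any $k$.

## 4. Stability

The natural seminorms for the scheme are

$$
|\mathbf w|_n^2=\min_{\chi\in S_h}m_n(\mathbf w+\nabla\chi,\mathbf w+\nabla\chi),\qquad\|\mathbf w\|^2_{c,n}=\|\operatorname{curl}\mathbf w\|^2_{D_n}+c_n(\mathbf w,\mathbf w).
$$

Let $P_n\mathbf w=\mathbf w+\nabla\chi$ denote a minimizer, so that $m_n(P_n\mathbf w,\nabla S_h)=0$. The first seminorm comes from the semi-inner product $\langle\mathbf w,\mathbf w'\rangle_n=m_n(\mathbf w,P_n\mathbf w')$.

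Our goal is to compare $|\cdot|_{n+1}$ with $|\cdot|_n$. The two mass forms differ only near the interface, so we need to show that $P_n\mathbf w$ does not concentrate there. We first prove this for the continuous Coulomb gauge and then transfer it to the mesh.

In this section, $y^n$ is any bounded sequence with

$$
q^n\in\mathcal K,\qquad\|X_{q^n}-X_{q^{n-1}}\|_{L^\infty}\le V\tau,\qquad\tau\le\kappa h.\tag{4.1}
$$

Since $M\tau\le(1+\kappa)h$, the bodies move by at most $\lambda_0h$ in $2M$ steps, where $\lambda_0=2V(1+\kappa)$. We require

$$
\lambda_1\ge\lambda_0+3,\qquad\lambda_2\ge\lambda_*+\lambda_0,\tag{4.2}
$$

where

$$
\Lambda=\lambda_0+\lambda_1+c_\pi+2,\qquad\lambda_*=\Lambda\big(1+\sup_q\|\boldsymbol\nu_q\|_{L^\infty}\big).
$$

### 4.1. Some Fundamental Estimates

The following two lemmas are proved in Appendix A.

**Lemma 4.1.** *Fix $\lambda\ge\lambda_0+3$, and suppose $\|X_q-X_{q'}\|_{L^\infty}\le\lambda_0h$. For piecewise polynomials of degree at most $k$,*

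$$
g_{q,\lambda}(\mathbf w,\mathbf w)\lesssim\|\mathbf w\|^2_{\omega(q,\lambda)}\lesssim\|\mathbf w\|^2_{D(q')}+g_{q,\lambda}(\mathbf w,\mathbf w).
$$

**Lemma 4.2.** *Fix $\lambda'\ge\lambda\ge3$, and let $O=D(q)\cup\omega(q,\lambda)$. For each $\chi\in S_h$, there is $\tilde\chi\in S_h$ with $\tilde\chi=\chi$ on $O$ and $\|\nabla\tilde\chi\|_{\omega(q,\lambda')}\lesssim\|\nabla\chi\|_O$.*

Put $D_n^+=D_n\cup\Sigma(q^n,\lambda_*)$. By Lemma 4.1 and (4.2),

$$
\|\operatorname{curl}\mathbf w\|_{D_n^+}\lesssim\|\mathbf w\|_{c,n'},\qquad n'\in\{n-1,n\}.\tag{4.3}
$$

We also recall Cartan's formula. Let $\Phi=\mathrm{id}+\boldsymbol\xi$ be smooth with $\|\boldsymbol\xi\|_{C^1}\lesssim h$, and put $x_a=x+a\boldsymbol\xi(x)$. Then

$$
\Phi^*\mathbf w-\mathbf w=\nabla\!\int_0^1\mathbf w(x_a)\cdot\boldsymbol\xi\,da+\mathbf R,\qquad\mathbf R=\int_0^1(I+aD\boldsymbol\xi)^\top\big(\operatorname{curl}\mathbf w(x_a)\times\boldsymbol\xi\big)\,da.\tag{4.4}
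$$

By density, this holds for $\mathbf w\in\mathbf H(\operatorname{curl})$, and the potential then belongs to $H^1$. If the segments $[x,\Phi(x)]$, $x\in O$, lie in $O'$, then $\|\mathbf R\|_O\lesssim h\|\operatorname{curl}\mathbf w\|_{O'}$.

### 4.2. A Discrete Rellich Inequality

Fix $n=iM+l$ and $\mathbf w\in\mathbf S^e_h$. Abbreviate $D=D_n$, $d=d_{q^n}$, $\boldsymbol\nu=\boldsymbol\nu_{q^n}$ and $\Sigma_\lambda=\Sigma(q^n,\lambda)$. Set

$$
\beta=\|\operatorname{curl}\mathbf w\|_{D_n^+},\qquad\varrho^2=h\big(|\mathbf w|_n^2+|\mathbf w|_n\beta+h\beta^2\big).
$$

Let $\mathbf u=\mathbf w+\nabla\varphi$, with $\varphi\in H^1(D)$, be the field that is orthogonal to $\nabla H^1(D)$ in $L^2(D)$. Clearly $\|\mathbf u\|_D\le|\mathbf w|_n$.

Put $t=\Lambda h$ and $\Theta=\mathrm{id}+t\boldsymbol\nu$. By (2.1), $\Theta$ maps $\{d>-t\}$ into $D$. Hence $\mathbf U=\Theta^*\mathbf u$ is defined on this neighborhood of $D$.

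**Lemma 4.3.** *There holds*

$$
\|\mathbf u\|_{D\cap\Sigma_{\lambda_*}}+\|\mathbf U\|_{\Sigma_\Lambda}+\sup_{|y|\le t}\|\mathbf U(\cdot+y)-\mathbf u\|_D\lesssim\varrho.\tag{4.5}
$$

*Moreover, $\mathbf U=\mathbf w+\nabla\psi+\mathbf R$ on $\{d>-t\}$, with $\psi\in H^1$ and $\|\mathbf R\|_{\{d>-t\}}\lesssim\varrho$.*

*Proof.* Let $\Phi$ be as in (4.4). Suppose that $\Phi(D)\subset D$ and that the segments $[x,\Phi(x)]$, $x\in D$, lie in $D_n^+$. Since $\Phi^*\nabla\varphi=\nabla(\varphi\circ\Phi)$, the field $\Phi^*\mathbf u-\mathbf u$ equals $\mathbf R$ up to an element of $\nabla H^1(D)$. By orthogonality,

$$
\|\Phi^*\mathbf u\|^2_D=\|\mathbf u\|^2_D+2(\mathbf u,\mathbf R)_D+\|\Phi^*\mathbf u-\mathbf u\|^2_D.
$$

On the other hand, $D\Phi=I+\mathcal O(h)$, so a change of variables gives

$$
\|\Phi^*\mathbf u\|_D^2\le\|\mathbf u\|_D^2-\|\mathbf u\|^2_{D\setminus\Phi(D)}+Ch\|\mathbf u\|_D^2.
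$$

Comparing the two, we obtain

$$
\|\mathbf u\|^2_{D\setminus\Phi(D)}+\|\Phi^*\mathbf u-\mathbf u\|_D^2\lesssim h\|\mathbf u\|_D\big(\|\mathbf u\|_D+\beta\big)\le\varrho^2.\tag{4.6}
$$

We apply (4.6) twice. First take $\Phi=\mathrm{id}+\lambda_*h\boldsymbol\nu$. By (2.1), the segments stay in $D$, and $\Phi(D)$ does not meet $\Sigma_{\lambda_*}$. This bounds the first term in (4.5). The second term follows because $\Theta(\Sigma_\Lambda)\subset D\cap\Sigma_{\lambda_*}$.

Next take $\Phi(x)=\Theta(x+y)$ with $|y|\le t$. It maps $D$ into $D$, moves points by at most $\lambda_*h$, and satisfies $\Phi^*\mathbf u=\mathbf U(\cdot+y)$. This bounds the third term.

The last assertion is (4.4) for $\Phi=\Theta$, since $h\beta\le\varrho$. ∎

Let $g^-$ and $g^+$ be the two ghost penalties in $m_n$, with weights $1-\theta$ and $\theta$, respectively. Let $\omega^-$ and $\omega^+$ be the corresponding unions of elements.

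**Lemma 4.4** (discrete Rellich inequality)**.** *The minimizer $P_n\mathbf w$ can be chosen such that $\|P_n\mathbf w\|_{\omega^+}\lesssim\varrho$.*

*Proof. Step 1: a good discrete gauge.* Multiply $\psi$ by a cutoff that is supported in $\{d>-t\}$ and equals one on the patches of all elements meeting $D\cup\omega^-\cup\omega^+$. The choice of $\Lambda$ makes this possible. Put $\mathbf u_h=\mathbf w+\nabla\pi\psi$. By (2.2) and the locality of $\pi$, we have $\mathbf u_h=\pi(\mathbf U-\mathbf R)$ on these elements. We claim that

$$
\|\mathbf u_h\|_{\omega^-\cup\omega^+}+\|\mathbf u_h-\mathbf u\|_D\lesssim\varrho.\tag{4.7}
$$

Suppose $K\subset\omega^\pm$, or $K$ meets $D$ and $\omega_K\not\subset D$. Then $\omega_K\subset\Sigma_\Lambda$. By Lemma 4.3, both $\mathbf u_h$ and $\mathbf u$ have norm $\mathcal O(\varrho)$ on the union of these elements, where $\mathbf u$ is taken on its intersection with $D$.

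If instead $\omega_K\subset D$, we use that $\pi$ preserves constants:

$$
\|\pi\mathbf U-\mathbf U\|_K^2\lesssim\min_{\mathbf c\in\mathbb R^3}\|\mathbf U-\mathbf c\|^2_{\omega_K}\lesssim h^{-3}\int_{|y|\le t}\|\mathbf U(\cdot+y)-\mathbf U\|^2_{\omega_K}\,dy.
$$

By (4.5), the sum over these $K$ is $\mathcal O(\varrho^2)$. Together with $\|\mathbf U-\mathbf u\|_D+\|\mathbf R\|_D\lesssim\varrho$, this proves (4.7).

*Step 2: the minimizer.* Write $P_n\mathbf w=\mathbf u_h+\nabla\chi$. We have $m_n(P_n\mathbf w,\nabla\chi)=0$ and $(\mathbf u,\nabla\chi)_D=0$. Hence

$$
m_n(\nabla\chi,\nabla\chi)=-(\mathbf u_h-\mathbf u,\nabla\chi)_D-(1-\theta)g^-(\mathbf u_h,\nabla\chi)-\theta g^+(\mathbf u_h,\nabla\chi).
$$

The Cauchy–Schwarz inequality, (4.7) and Lemma 4.1 give

$$
\|\nabla\chi\|_D^2+(1-\theta)g^-(\nabla\chi,\nabla\chi)+\theta g^+(\nabla\chi,\nabla\chi)\lesssim\varrho^2.\tag{4.8}
$$

*Step 3: removing the weight.* We show that $g^+(\nabla\chi,\nabla\chi)\lesssim\varrho^2$. For $\theta\ge\frac12$, this is contained in (4.8).

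Let $\theta<\frac12$. Then (4.8) and Lemma 4.1 yield $\|\nabla\chi\|_{D\cup\omega^-}\lesssim\varrho$. Note that $D\cup\omega^-=D(q^{(i-1)M})\cup\omega^-$. Lemma 4.2 therefore gives $\tilde\chi$ with $\tilde\chi=\chi$ on $D\cup\omega^-$ and $\|\nabla\tilde\chi\|_{\omega^+}\lesssim\varrho$.

Replacing $\chi$ by $\tilde\chi$ changes only the last term of $m_n$. If $\theta=0$, then $\mathbf u_h+\nabla\tilde\chi$ is also a minimizer, and we choose it. If $\theta>0$, minimality gives

$$
g^+(P_n\mathbf w,P_n\mathbf w)\le g^+(\mathbf u_h+\nabla\tilde\chi,\mathbf u_h+\nabla\tilde\chi)\lesssim\varrho^2.
$$

In both cases the claim follows with the help of (4.7).

Finally, Lemma 4.1 and (4.8) give $\|\nabla\chi\|_{\omega^+}\lesssim\varrho$, and (4.7) finishes the proof. ∎

We can now prove the substitute for (1.4).

**Theorem 4.5.** *Under (4.1) and (4.2), every $\mathbf w\in\mathbf S_h^e$ satisfies*

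$$
|\mathbf w|^2_{n+1}\le|\mathbf w|_n^2+C\tau\Big(|\mathbf w|_n^2+|\mathbf w|_n\|\operatorname{curl}\mathbf w\|_{D_n^+}+h\|\operatorname{curl}\mathbf w\|_{D_n^+}^2\Big).\tag{4.9}
$$

*Proof.* Let $\mathbf w_n=P_n\mathbf w$ be as in Lemma 4.4. From level $n$ to level $n+1$, the penalty in (3.1) changes by $(g^+-g^-)/M$. This remains true when $n+1$ is a multiple of $M$. Since $1/M\le\tau/h$,

$$
|\mathbf w|^2_{n+1}\le m_{n+1}(\mathbf w_n,\mathbf w_n)\le|\mathbf w|_n^2+\|\mathbf w_n\|^2_{D_{n+1}\setminus D_n}+\frac\tau h\,g^+(\mathbf w_n,\mathbf w_n).
$$

The set $D_{n+1}\setminus D_n$ lies in $\omega^+$ and within distance $V\tau$ of the Lipschitz surface $\partial D_n$. So it meets each element in a set of measure $\mathcal O(\tau h^2)$. By the inverse inequality $\|\mathbf w_n\|^2_{L^\infty(K)}\lesssim h^{-3}\|\mathbf w_n\|_K^2$ and Lemma 4.1, the last two terms are bounded by

$$
C\frac\tau h\|\mathbf w_n\|^2_{\omega^+}\lesssim\frac\tau h\varrho^2.
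$$

This is (4.9). ∎

### 4.3. Solvability and Energy Estimates

**Lemma 4.6.** *Under (A1), (4.1) and (4.2), the system (3.3) is solvable. The fields $\operatorname{curl}\mathbf A^n|_{D_n}$ and $\mathbf z^n$ do not depend on which solution is chosen at this or any earlier step.*

*Proof.* Let $\mathcal N_n$ consist of the $\mathbf w$ with $m_n(\mathbf w,\mathbf w)=\|\mathbf w\|_{c,n}=0$. The system is well defined on $(\mathbf S^e_h/\mathcal N_n)\times\mathbf Z_h(q^n)$. Test the difference of its left sides at two arguments with the difference $(\mathbf w,\mathbf y)$ of these arguments. The terms with $b_n$ cancel, and the result is at least

$$
\tau^{-1}m_n(\mathbf w,\mathbf w)-C\|\operatorname{curl}\mathbf w\|_{D_n}\|\mathbf w\|_{D_n}+c\|\mathbf w\|_{c,n}^2+\|\mathbf y\|^2_{G_n}.
$$

For small $\tau$, the operator is thus continuous and strongly monotone on a finite dimensional space, and hence bijective.

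If $\mathbf w\in\mathcal N_n$, then (4.3) and Theorem 4.5 give $|\mathbf w|_{n+1}=|\mathbf w|_{n+2}=0$. In the next two steps, $\mathbf w$ therefore acts as a discrete gradient and changes only the gauge. ∎

**Theorem 4.7.** *Assume (4.1) and (4.2). Suppose that $\mathbf e^n\in\mathbf S_h^e$ and real numbers $\alpha_n,\gamma_n$ satisfy*

$$
\langle\partial_\tau\mathbf e^n,\mathbf e^n\rangle_n+c_0\big(\|\mathbf e^n\|^2_{c,n}+\alpha_n^2\big)\le C_0|\mathbf e^n|_n^2+\gamma_n^2,\qquad r\le n\le N,
$$

*where $c_0>0$ and $t_N\le T$. Define $\mathcal G^n=|\mathbf e^n|_n^2$ for $r=1$, and $\mathcal G^n=|\mathbf e^n|_n^2+|2\mathbf e^n-\mathbf e^{n-1}|_n^2$ for $r=2$. Then*

$$
\mathcal G^N+\tau\sum_{n=r}^N\big(\|\mathbf e^n\|_{c,n}^2+\alpha_n^2\big)\lesssim\mathcal G^{r-1}+\tau\sum_{n<r}\|\mathbf e^n\|^2_{c,n}+\tau\sum_{n=r}^N\gamma_n^2.
$$

*Proof.* Let $\tilde{\mathcal G}^{n-1}$ be $\mathcal G^{n-1}$ with $|\cdot|_n$ in place of $|\cdot|_{n-1}$. The usual identities for the two difference formulas, applied in the semi-inner product $\langle\cdot,\cdot\rangle_n$, give

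$$
2r\tau\langle\partial_\tau\mathbf e^n,\mathbf e^n\rangle_n\ge\mathcal G^n-\tilde{\mathcal G}^{n-1}.
$$

By Theorem 4.5, (4.3) and Young's inequality, for every $\eta>0$,

$$
\tilde{\mathcal G}^{n-1}\le(1+C_\eta\tau)\mathcal G^{n-1}+(\eta+Ch)\,\tau\sum_{j=1}^r\|\mathbf e^{n-j}\|^2_{c,n-j}.
$$

Take $\eta$ and $h$ small relative to $c_0$. Summing over $n$ and applying the discrete Gronwall inequality gives the result. ∎

In particular, testing (3.3) with $(P_n\mathbf A^n,\mathbf z^n)$ shows that the discrete fields are bounded in the energy norm by the data, along any trajectory satisfying (4.1).

## 5. Error Estimates

Put $\delta^n=q^n-q(t_n)$, and let $\delta(t)$ be the piecewise linear interpolant of these values. Define

$$
Y_n=\max_{j\le n}|y^j-y(t_j)|,\qquad\varepsilon_n=Y_n+\max_{t\le t_n}|\dot\delta(t)|.
$$

In Section 5.1, we assume that (4.1) holds up to level $n$, that $\varepsilon_n\le1$, and that $q(t)+\delta(t)\in\mathcal K$. These conditions are verified by induction in Section 5.2.

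### 5.1. Consistency

Let $\dot{\mathbf A}^n_*=(X_{q^n})_*\partial_t\hat{\mathbf A}(t_n)$. The field $\mathbf Q^n=\dot{\mathbf A}^n_*+\mathbf v^n\times\mathbf B_*^n$ is bounded in $H^s(\Omega)$. The next lemma deals with the moving singularities.

**Lemma 5.1.** *There is $\phi^n\in H^1(\Omega)$ such that*

$$
\|\partial_\tau\mathbf A^n_*-\mathbf Q^n-\nabla\phi^n\|_\Omega\lesssim h^s+\tau^r+\varepsilon_n.
$$

*Proof.* Write $\partial_\tau w(t_n)=\int\mu(t)w'(t)\,dt$. The weight $\mu$ is piecewise constant and supported in $[t_{n-r},t_n]$. It satisfies $\int|\mu|\le2$ and $\int\mu=1$, and for $r=2$ also $\int\mu(t)(t-t_n)\,dt=0$.

Put $\tilde X_t=X_{q(t)+\delta(t)}$ and $\hat{\mathbf v}(q,p)=(DX_q)^{-1}\partial_qX_q\,p$. Define

$$
\hat{\mathbf Q}=\partial_t\hat{\mathbf A}+\hat{\mathbf v}(q,\dot q)\times\operatorname{curl}\hat{\mathbf A}\in C^r([0,T];H^s(\Omega)).
$$

By (2.5), applied along the path $q+\delta$, the time derivative of $(\tilde X_t)_*\hat{\mathbf A}(t)$ is

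$$
(\tilde X_t)_*\big(\partial_t\hat{\mathbf A}+\hat{\mathbf v}(q+\delta,\dot q+\dot\delta)\times\operatorname{curl}\hat{\mathbf A}\big)
$$

plus the distributional gradient of an $L^2$ function. Integrate against $\mu$. The resulting potential $\phi^n$ is in $H^1$, since all other terms are in $L^2$.

Replacing the perturbed velocity by the exact one costs $\mathcal O(\varepsilon_n)$ in $L^2$, both in this integral and in $\mathbf Q^n$. It remains to estimate $\mathcal R\hat{\mathbf Q}$, where

$$
\mathcal R\mathbf W=\int\mu(t)(\tilde X_t)_*\mathbf W(t)\,dt-(\tilde X_{t_n})_*\mathbf W(t_n).
$$

We have the two bounds

$$
\|\mathcal R\mathbf W\|_\Omega\lesssim\|\mathbf W\|_{C(L^2)},\qquad\|\mathcal R\mathbf W\|_\Omega\lesssim\tau^r\|\mathbf W\|_{C^r(H^r)}+\tau\varepsilon_n\|\mathbf W\|_{C(H^1)}.\tag{5.1}
$$

The first is clear. For the second, factor out $(\tilde X_{t_n})_*$ and compare

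$$
\tilde\Psi_t=\tilde X_{t_n}^{-1}\circ\tilde X_t\qquad\text{with}\qquad\Psi_t=X_{q(t_n)}^{-1}\circ X_{q(t)}.
$$

The map $(a,b)\mapsto X_a^{-1}\circ X_{a+b}$ is smooth and gives the identity for $b=0$. Hence

$$
\|\tilde\Psi_t-\Psi_t\|_{C^2}\lesssim|\delta(t)-\delta(t_n)|+\tau|\delta(t_n)|\lesssim\tau\varepsilon_n.
$$

So replacing $\tilde\Psi_t$ by $\Psi_t$ costs $\mathcal O(\tau\varepsilon_n)\|\mathbf W\|_{C(H^1)}$. The function $t\mapsto(\Psi_t)_*\mathbf W(t)$ is $C^r$ with values in $L^2$, with norm $\lesssim\|\mathbf W\|_{C^r(H^r)}$. The moment conditions on $\mu$ then give (5.1).

If $s\ge r$, the second bound in (5.1) finishes the proof. If $s<r$, let $\hat{\mathbf Q}_h$ be the convolution of $\hat{\mathbf Q}$ in space with an even mollifier of width $h$. Then

$$
\|\hat{\mathbf Q}-\hat{\mathbf Q}_h\|_{C(L^2)}\lesssim h^s,\qquad\|\hat{\mathbf Q}_h\|_{C^r(H^r)}\lesssim h^{s-r},\qquad\|\hat{\mathbf Q}_h\|_{C(H^1)}\lesssim h^{-1}.
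$$

Apply the first bound in (5.1) to $\hat{\mathbf Q}-\hat{\mathbf Q}_h$ and the second to $\hat{\mathbf Q}_h$, and use $\tau\lesssim h$. ∎

Next, we define discrete comparison fields. Let $\mathbf A^n_I=\pi\mathbf A^n_*$. In the air, write

$$
\hat{\mathbf z}(t_n)=\nabla\hat\psi+\sum_jI_j\hat{\boldsymbol\rho}_j,
$$

where $\hat{\boldsymbol\rho}_j$ are the Biot–Savart fields of the reference currents. By (A2), the $I_j$ are bounded, and $\hat\psi$ is bounded in $H^{s+1}$ after subtracting its mean on each component. Extend $\hat\psi$ to $\Omega$.

The field $(X_{q^n})_*\hat{\boldsymbol\rho}_j-\boldsymbol\rho_j(q^n)$ is smooth and curl-free in the convex set $\Omega$, so it is a smooth gradient. Therefore $\mathbf z_*^n=\nabla\psi+\sum_jI_j\boldsymbol\rho_j(q^n)$ with $\|\psi\|_{H^{s+1}(\Omega)}\lesssim1$. Let $\mathbf z^n_I=\nabla\pi\psi+\sum_jI_j\boldsymbol\rho_j(q^n)$. By (2.2) and (2.3),

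$$
\|\mathbf A^n_*-\mathbf A^n_I\|_{\mathbf H(\operatorname{curl};\Omega)}+c_n(\mathbf A_I^n,\mathbf A_I^n)^{1/2}+\|\mathbf z_*^n-\mathbf z^n_I\|_{G_n}\lesssim h^s.\tag{5.2}
$$

**Lemma 5.2.** *Let $\mathcal R_1(\mathbf w)$ and $\mathcal R_2(\mathbf y)$ be the left sides of (3.3), evaluated with $\mathbf A_I$ and $\mathbf z_I$ in place of $\mathbf A$ and $\mathbf z$. If $m_n(\mathbf w,\nabla S_h)=0$, then*

$$
|\mathcal R_1(\mathbf w)|+|\mathcal R_2(\mathbf y)|\lesssim(h^s+\tau^r+\varepsilon_n)\big(|\mathbf w|_n+\|\mathbf w\|_{c,n}+\|\mathbf y\|_{G_n}\big).
$$

*Proof.* Test (2.6) at $t_n$ with $\Psi^*\mathbf w$ and $\Psi^*\mathbf y$, where $\Psi=X_{q^n}\circ X_{q(t_n)}^{-1}$, and change variables. The form $b$ is invariant, and $\|\Psi-\mathrm{id}\|_{C^1}\lesssim|\delta^n|$. Using (A1), we obtain

$$
\begin{aligned}
\big|(\dot{\mathbf A}_*^n,\mathbf w)_{D_n}+(\mathcal H_n(\mathbf B^n_*)-\mathbf H_s,\operatorname{curl}\mathbf w)_{D_n}-b_n(\mathbf w,\mathbf z^n_*)\big|&\lesssim|\delta^n|\,\|\mathbf w\|_{\mathbf H(\operatorname{curl};D_n)},\\
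\big|(\mathbf z_*^n+\mathbf H_s,\mathbf y)_{G_n}+b_n(\mathbf A^n_*,\mathbf y)\big|&\lesssim|\delta^n|\,\|\mathbf y\|_{G_n}.
\end{aligned}\tag{5.3}
$$

Since $\pi$ does not depend on time and commutes with the gradient, Lemma 5.1 gives

$$
\partial_\tau\mathbf A_I^n=\pi\mathbf Q^n+\nabla\pi\phi^n+\pi\mathbf R^n,\qquad\|\mathbf R^n\|_\Omega\lesssim h^s+\tau^r+\varepsilon_n.
$$

The middle term is orthogonal to $\mathbf w$ in $m_n$, so no bound on $\phi^n$ is needed. Also $m_n(\mathbf w,\mathbf w)=|\mathbf w|_n^2$. Hence (2.3) yields

$$
\big|m_n(\partial_\tau\mathbf A^n_I,\mathbf w)-(\dot{\mathbf A}_*^n+\mathbf v^n\times\mathbf B^n_*,\mathbf w)_{D_n}\big|\lesssim(h^s+\tau^r+\varepsilon_n)|\mathbf w|_n.\tag{5.4}
$$

In the remaining terms of $\mathcal R_1$ and $\mathcal R_2$, replace $\mathbf A_I^n,\mathbf z^n_I$ by $\mathbf A_*^n,\mathbf z_*^n$ and drop $c_n$. By (5.2), (2.4) and (A1), this costs $\mathcal O(h^s)$ times the norms of the test functions. The convective term then cancels the one in (5.4), and (5.3) gives the result. ∎

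### 5.2. Proof of Theorem 3.1

Write

$$
\iota=h^s+\tau^r,\qquad\mathbf e^n=\mathbf A^n-\mathbf A^n_I,\qquad\mathbf d^n=\mathbf z^n-\mathbf z_I^n,\qquad\mathcal S_n=\tau\sum_{j\le n}\|\mathbf d^j\|^2_{G_j}.
$$

For $n<r$, we have $\mathbf e^n=0$ and $Y_n=0$. The second equations of (2.6) and (3.3), together with (5.2), give $\|\mathbf d^n\|_{G_n}\lesssim h^s$ at these levels.

The first component of (3.2) implies

$$
\varepsilon_n\lesssim Y_n+\tau^r.\tag{5.5}
$$

Choose $V=1+\max_t\|\partial_qX_{q(t)}\dot q(t)\|_{L^\infty}$, and take $\lambda_1,\lambda_2$ as in (4.2). By (5.5), there is $\delta_*>0$ such that, for small $h$, the bound $Y_n\le\delta_*$ implies all the standing assumptions of Section 5.1.

We prove by induction on $N$ that the scheme is solvable up to level $N$, with

$$
Y_N\le\delta_*,\qquad\mathcal S_N\le C_*\iota^2.\tag{5.6}
$$

The constant $C_*$ is determined below. Suppose (5.6) holds for $N-1$, and take $h$ so small that $C_*\iota^2\le1$. No implicit constant below depends on $C_*$ or $N$.

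*Step 1: the trajectory.* A change of variables gives

$$
\big|F(q^n,\mathbf z_*^n+\mathbf H_s(t_n))-F(q(t_n),\mathbf H(t_n))\big|\lesssim|\delta^n|.
$$

Since $F$ is a bounded quadratic form in the field, (5.2) yields

$$
|F^n-F(q(t_n),\mathbf H(t_n))|\lesssim Y_n+h^s+\|\mathbf d^n\|_{G_n}+\|\mathbf d^n\|^2_{G_n},\qquad n<N.\tag{5.7}
$$

The local truncation error of (3.2) is $\mathcal O(\tau^{r+1})$. Sum (3.2) over the steps and use (5.7), $\mathcal S_{N-1}\le1$ and Gronwall's inequality. We obtain

$$
Y_n\lesssim\iota+\mathcal S_{n-1}^{1/2},\qquad r\le n\le N.\tag{5.8}
$$

Thus $Y_N\le\delta_*$ for small $h$. By Lemma 4.6, the field equations at level $N$ are solvable.

*Step 2: the fields.* Subtract the equations for $(\mathbf A_I^n,\mathbf z_I^n)$ from (3.3), and test with $\mathbf w=P_n\mathbf e^n$ and $\mathbf y=\mathbf d^n$. We have $\operatorname{curl}\mathbf w=\operatorname{curl}\mathbf e^n$ and $\|\mathbf w\|_{D_n}\le|\mathbf e^n|_n$. By (2.4), $b_n(\mathbf w,\mathbf d^n)=b_n(\mathbf e^n,\mathbf d^n)$, so the coupling terms cancel. Monotonicity gives

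$$
\langle\partial_\tau\mathbf e^n,\mathbf e^n\rangle_n+c\|\mathbf e^n\|_{c,n}^2+\|\mathbf d^n\|_{G_n}^2\le C\|\mathbf e^n\|_{c,n}|\mathbf e^n|_n+|\mathcal R_1(\mathbf w)|+|\mathcal R_2(\mathbf y)|.
$$

By Lemma 5.2, (5.5), (5.8) and Young's inequality, the hypothesis of Theorem 4.7 holds with $\alpha_n=\|\mathbf d^n\|_{G_n}$ and $\gamma_n^2\lesssim\iota^2+\mathcal S_{n-1}$. Hence, for every $r\le N'\le N$,

$$
\tau\sum_{n\le N'}\|\mathbf e^n\|^2_{c,n}+\mathcal S_{N'}\lesssim\iota^2+\tau\sum_{n<N'}\mathcal S_n.
$$

Gronwall's inequality bounds the left side by $C_*\iota^2$, with $C_*$ independent of $N$, $h$ and $\tau$. This closes the induction.

Now (3.4) follows from this bound, (5.2), (5.7) and (5.8). Uniqueness follows from Lemma 4.6, since (3.2) is explicit. For prescribed motion, $\varepsilon_n=0$ and the estimate of the trajectory is not needed. ∎

## 6. Concluding Remarks

Theorem 3.1 shows that moving a conductor through a fixed mesh causes no loss of order, even when the field is singular and determines the motion. Its scope is limited in the following ways.

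- Existence and regularity of the exact solution are assumed in (A2).
- Integrals over cut elements are evaluated exactly.
- The bodies remain separated by air, so collisions and sliding metal-metal contacts are not covered.
- The constants may depend on the material parameters, the smallest air gap and $T$.
- The strip widths in (4.2) are sufficient but not optimized. We have not analyzed fast solvers, and we report no numerical experiments.

## Appendix A. Proofs of Lemmas 4.1 and 4.2

*Proof of Lemma 4.1.* Equivalence of polynomial norms on neighboring elements gives the first inequality. It also gives

$$
\|\mathbf w\|_{K_1}^2\lesssim\|\mathbf w\|^2_{K_2}+\|\mathbf w_1-\mathbf w_2\|^2_{K_1\cup K_2}\tag{A.1}
$$

whenever $K_1$ and $K_2$ share a face.

Let $K\subset\omega(q,\lambda)$, and choose an interior point $x$ of $K$ in $\Sigma(q,\lambda)$. If $d_q(x)\ge(\lambda_0+2)h$, then $K\subset D(q')$. Otherwise, follow the ray $x+t\boldsymbol\nu_q(x)$ until $d_q=(\lambda_0+2)h$. By (2.1), this segment has length $\mathcal O(h)$ and stays in the open set $\Sigma(q,\lambda)$. It ends in an element contained in $D(q')$.

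After a small perturbation, the segment avoids all mesh edges. It then crosses a bounded number of faces, all of which occur in $g_{q,\lambda}$. Apply (A.1) along this chain and sum over $K$. Each element and each face belongs to a bounded number of chains, which proves the second inequality. ∎

*Proof of Lemma 4.2.* The set $O$ is a union of elements. Let $\tilde\chi=\chi$ at the Lagrange nodes in $\overline O$. At any other node, let $\tilde\chi$ take the value of $\chi$ at a nearest point of $\overline{D(q)}$.

For $K\subset\omega(q,\lambda')$, the nodal values of $\tilde\chi$ on $K$ are values of $\chi$ at points of $\overline O$ within distance $\mathcal O(h)$ of $K$. Any two such points are joined in $\overline O$ by a path of length $\mathcal O(h)$. Indeed, from each of them we can move inside its element to a point with $d_q>-\lambda h$, and then into $D(q)$ by (2.1). Two points of the Lipschitz set $D(q)$ at distance $\mathcal O(h)$ are joined inside it by a path of length $\mathcal O(h)$.

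Let $O_K$ be the union of the elements of $O$ within distance $Ch$ of $K$. The nodal values of $\tilde\chi$ on $K$ then differ by at most $Ch\|\nabla\chi\|_{L^\infty(O_K)}$. Inverse inequalities give $\|\nabla\tilde\chi\|_K\lesssim\|\nabla\chi\|_{O_K}$. Summing over $K$ and using the finite overlap of the sets $O_K$ finishes the proof. ∎
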